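\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lir}{\chi'_{\mathrm{irr}}}

\title[A 17-colour bound for locally irregular decompositions]
{A short proof of a 17-colour bound for locally irregular decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C15; Secondary 05C70}
\keywords{locally irregular graph, edge-decomposition, greedy labelling}

\begin{document}

\begin{abstract}
  An edge-colouring is \emph{locally irregular} if, within each colour class,
  no edge joins two vertices of equal degree. Lintzmayer, Mota, Sambinelli, and
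  dos Santos recently showed that every graph with such a colouring has one
  with at most~$18$ colours. We give a short proof, based on a greedy labelling
  of the vertices, that~$17$ colours suffice.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and have no loops or parallel edges. We call a graph
\emph{locally irregular} when none of its edges joins two vertices of equal
degree, and \emph{decomposable} when its edges can be partitioned into locally
irregular subgraphs. The smallest number of parts, or \emph{colours}, in such a
partition of~$G$ is denoted by~$\lir(G)$. This parameter was introduced by
Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BBPW}, who determined which
graphs are decomposable and conjectured that three colours are enough for all
of them. Sedlar and \v{S}krekovski~\cite{SS21} found a graph, the
\emph{bow-tie}, that needs four, and they expect it to be the only connected
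exception~\cite{SS24}.

\begin{conjecture}
  Apart from the bow-tie, all connected decomposable graphs~$G$ have
  $\lir(G)\le3$.
\end{conjecture}

Przyby{\l}o~\cite{P} confirmed this for minimum degree at least~$10^{10}$;
degenerate graphs and certain cubic graphs are studied in~\cite{BDN}
and~\cite{BL}. The first constant bound for all decomposable graphs, $328$, is
due to Bensmail, Merker, and Thomassen~\cite{BMT}. Lu\v{z}ar, Przyby{\l}o, and
Sot\'ak~\cite{LPS} lowered it to~$220$, and Lintzmayer, Mota, Sambinelli, and
dos Santos~\cite[Theorem~1.2]{LMSS} to~$18$. We give a simpler proof of this
last result, which also saves one colour.

\begin{theorem}\label{thm:main}
  If $G$ is decomposable, then $\lir(G)\le17$.
\end{theorem}

The proof in~\cite{LMSS} starts from a partition of the vertices into six
classes with as many edges between classes as possible. It then needs a
Rado-type selection lemma and a random switching argument to share out these
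edges without losing connectivity, two lemmas on forbidden indegrees to control
parity, and a separate $15$-colour bound for $6$-colourable graphs. We need
none of these. We label the vertices greedily and let each vertex use only its
edges to earlier vertices, so no two vertices compete for an edge. The only
results we quote are the three from~\cite{BMT,LPS} that~\cite{LMSS} also relies
on; they are stated in Section~\ref{sec:quoted}.

We keep the general plan of~\cite{LMSS}: absorb the edges inside the classes
into a few locally irregular graphs, and split the rest into one forest and a
few bipartite graphs with even degrees on one side. We also borrow from that
paper the device of pairing edges and orienting the pairs, on which
Section~\ref{sec:extension} is based. Separating degrees inside a class by
means of edges that leave it goes back to Addario-Berry, Aldred, Dalal, and
Reed~\cite{AADR}, and adjusting the vertices one at a time along an ordering is
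familiar from Kalkowski, Karo\'nski, and Pfender~\cite{KKP}. Our labelling is
the standard greedy rule for finding a large cut, with a particular way of
breaking ties.

\subsection*{Overview of the proof}
Order the vertices of a connected graph so that each one after the first has an
earlier neighbour. Label them in turn with the eight subsets of $\{1,2,3\}$,
always taking a label that is least frequent among the earlier neighbours and
preferring smaller sets. A vertex with~$t$ earlier neighbours of its own label
then has at least~$t$ of every label. This is enough for two locally irregular
graphs to absorb all edges between equal labels (Lemma~\ref{lem:absorb}).

Because of the tie-breaking rule, each vertex still has a spare edge to an
earlier vertex of every smaller label. One pass in the reverse order uses these
spare edges to correct parities. It splits the remaining edges into a forest
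needing two colours, three bipartite graphs needing four colours each, and
possibly one edge at the first vertex (Lemma~\ref{lem:sweep}). That edge is
added to a two-edge star set aside at the start, giving $2+2+3\cdot4+1=17$
colours. If no such star can be set aside, the graph is so sparse that~$15$
colours suffice.

\section{Locally irregular extensions by orientations}\label{sec:extension}

We write $d_H(v)$ for the degree of~$v$ in~$H$. Deleting edges never deletes
vertices, and the parts of a decomposition may be edgeless. An \emph{ordered
graph} is a graph with a linear order on its vertices. If $uv$ is an edge
and~$u$ precedes~$v$, then~$u$ is an \emph{earlier neighbour} of~$v$ and~$uv$
is a \emph{back edge} of~$v$. Thus every edge is a back edge of exactly one
vertex.

The first lemma is a standard spanning-tree argument;
compare~\cite[Lemma~2.1]{LMSS}.

\begin{lemma}\label{lem:orient}
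  Every loopless multigraph has an orientation in which each indegree is odd or
  zero.
\end{lemma}
\begin{proof}
  We may assume that the multigraph is connected and has an edge. Take a
  spanning tree and root it at one of its leaves,~$\ell$. Orient the edges
  outside the tree so that none points to~$\ell$. Now visit the vertices other
  than~$\ell$, children before parents, and direct the edge from each to its
  parent so that the visited vertex gets odd indegree. At most one edge points
  to~$\ell$, so its indegree is~$0$ or~$1$.
\end{proof}

The next lemma is a variant of~\cite[Lemma~2.4]{LMSS}. It works for any given
order and makes no demand on the parity of the number of edges used.

\begin{lemma}\label{lem:extend}
  Let~$J$ be an ordered graph with vertex set~$X$, and let $t(v)$ be the number
  of back edges of~$v$ in~$J$. Let~$B$ be a bipartite graph with parts~$X$
  and~$Y$ such that $d_B(v)=4t(v)$ for all $v\in X$. Then $J\cup Q$ is locally
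  irregular for some subgraph~$Q$ of~$B$.
\end{lemma}
\begin{proof}
  For $v\in X$, the set
  \[
    A(v):=\{0\}\cup\{q \colon 1\le q\le 2t(v)\text{ and }d_J(v)+q
    \text{ is even}\}
  \]
  has $t(v)+1$ elements. Going through~$X$ in order, we can therefore choose
  $q(v)\in A(v)$ so that $d_J(v)+q(v)\ne d_J(u)+q(u)$ for each of the $t(v)$
  earlier neighbours~$u$ of~$v$ in~$J$.

  At each $v\in X$, take $q(v)$ disjoint pairs of edges of~$B$; this is
  possible because $2q(v)\le4t(v)$. Let~$M$ be the multigraph on~$Y$ with one
  edge~$yy'$ for each pair $\{vy,vy'\}$. It has no loops, as~$B$ is simple.
  Orient~$M$ by Lemma~\ref{lem:orient}. From each pair $\{vy,vy'\}$, put~$vy$
  in~$Q$ if the corresponding edge of~$M$ points to~$y$, and put~$vy'$ in~$Q$
  otherwise.

  In $J\cup Q$, the degree of $v\in X$ is $d_J(v)+q(v)$, and the degree of
  $y\in Y$ is its indegree in~$M$. The ends of an edge of~$J$ have different
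  degrees by the choice of~$q$. If $vy$ is an edge of~$Q$ with $v\in X$, then
  $q(v)>0$, so~$v$ has even degree, while the degree of~$y$ is positive and
  hence odd.
\end{proof}

\section{Decomposing along an ordering}

\subsection{Semi-even graphs}\label{sec:quoted}

Following~\cite{LMSS}, we call a bipartite graph \emph{semi-even} if it has a
bipartition in which all vertices of one part have even degree; the term used
in~\cite{BMT,LPS} is \emph{balanced}. Summing the degrees in that part shows
that a semi-even graph has an even number of edges. These are the three results
we quote.

\begin{proposition}\label{prop:semi}
  Let~$H$ be a semi-even bipartite graph. Then~$H$ is decomposable and
  $\lir(H)\le4$ \cite[Corollary~10]{LPS}. If~$H$ is a forest, then
  $\lir(H)\le2$ \cite[Lemma~3.2]{BMT}.
\end{proposition}

\begin{lemma}[{\cite[Theorem~2.3]{BMT}}]\label{lem:odd}
  From any connected decomposable graph with an odd number of edges, one can
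  delete the edges of a locally irregular subgraph so that all remaining
  components have an even number of edges.
\end{lemma}

\subsection{The greedy labelling}

An order of the vertices of a graph is \emph{connected} if every vertex except
the first has a back edge. A graph with a connected order is connected.
Conversely, breadth-first search gives a connected graph a connected order
starting at any prescribed vertex.

In this subsection, $G$ is a graph with a connected order and first vertex~$r$.
A \emph{label} is a subset of $[3]:=\{1,2,3\}$. Going through the vertices in
order, give each vertex~$v$ a label~$\varphi(v)$ that appears on as few earlier
neighbours of~$v$ as possible and, subject to this, has as few elements as
possible. In particular, $\varphi(r)=\emptyset$. Let $b(v,S)$ be the number of
earlier neighbours of~$v$ with label~$S$, and put $t(v):=b(v,\varphi(v))$. For
every vertex~$v$ and label~$S$, the rule gives
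\begin{equation}\label{eq:greedy}
  b(v,S)\ge t(v),
  \qquad\text{with strict inequality if } |S|<|\varphi(v)| \,.
\end{equation}

\begin{lemma}\label{lem:absorb}
  The graph~$G$ decomposes into two locally irregular graphs $H_0,H_1$ and a
  spanning subgraph~$R$ such that
  \begin{enumerate}
    \item[(a)] the ends of every edge of~$R$ have different labels;
    \item[(b)] every vertex other than~$r$ has a back edge in~$R$;
    \item[(c)] whenever $|S|<|\varphi(v)|$, the vertex~$v$ has a back edge
      in~$R$ whose other end has label~$S$.
  \end{enumerate}
  If no vertex has eight or more back edges in~$G$, then $R=G$.
\end{lemma}
\begin{proof}
  For $i\in\{0,1\}$, let $X_i:=\{v\colon|\varphi(v)|\equiv i\pmod2\}$. There
  are four labels of each parity. Let~$J_i$ be the graph on~$X_i$ formed by the
  edges whose ends have the same label, so that $v\in X_i$ has $t(v)$ back
  edges in~$J_i$.

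  By~\eqref{eq:greedy}, we can choose for each $v\in X_i$ exactly $t(v)$ back
  edges to each of the four labels of the opposite parity. These edges form a
  bipartite graph~$B_i$ with parts $X_i$ and~$X_{1-i}$, in which each
  $v\in X_i$ has degree~$4t(v)$. Lemma~\ref{lem:extend} gives a locally
  irregular graph~$H_i$ with $J_i\subseteq H_i\subseteq J_i\cup B_i$. Since
  $H_i$ consists of back edges of vertices in~$X_i$, the graphs~$H_0$ and~$H_1$
  are edge-disjoint. Let~$R$ consist of all other edges of~$G$. Then~(a) holds.

  For each label~$S$, at most $t(v)$ of the back edges from~$v$ to label~$S$
  lie in $H_0\cup H_1$. So~(c) follows from the strict inequality
  in~\eqref{eq:greedy}. For~(b), let $v\ne r$. If $t(v)=0$, then all back edges
  of~$v$ lie in~$R$, and there is at least one. If $t(v)\ge1$,
  then~\eqref{eq:greedy} gives~$v$ a back edge to a label $S\ne\varphi(v)$ with
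  $|S|\equiv|\varphi(v)|\pmod2$, and such an edge lies in~$R$.

  Finally, by~\eqref{eq:greedy} each vertex~$v$ has at least $8t(v)$ back edges
  in~$G$. If no vertex has eight or more, then~$t$ is identically zero and
  $H_0,H_1$ are edgeless.
\end{proof}

\begin{lemma}\label{lem:sweep}
  Let~$R$ be as in Lemma~\ref{lem:absorb}. There is a set~$Z$, either empty or
  consisting of one edge of~$R$ at~$r$, such that $R-Z$ decomposes into a
  semi-even forest and three semi-even bipartite graphs.
\end{lemma}
\begin{proof}
  All edges in this proof are edges of~$R$. Put
  \[
    U_0:=\{v\colon\varphi(v)=\emptyset\}
    \qquad\text{and}\qquad
    U_j:=\{v\colon j\in\varphi(v)\}\quad\text{for } j\in[3] \,.
  \]
  A type $j\in\{0,1,2,3\}$ is \emph{available} for an edge if exactly one end
  of the edge lies in~$U_j$. By~(a), some nonzero type is available for every
  edge. We assign an available type to each edge so that every vertex $v\ne r$
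  satisfies the following condition.
  \begin{enumerate}
    \item[($*$)] At most one back edge of~$v$ has type~$0$, and for each~$j$
      with $v\in U_j$, the number of edges of type~$j$ at~$v$ is even.
  \end{enumerate}

  Visit the vertices $v\ne r$ in reverse order, and assign types to the back
  edges of~$v$ when~$v$ is visited. The other edges at~$v$ already have types
  by then, so later steps cannot spoil~($*$) at~$v$.

  Suppose first that $\varphi(v)=\emptyset$, so that~$v$ lies in~$U_0$ only.
  By~(b), we can reserve a back edge~$e$ of~$v$. Give the other back edges
  of~$v$ arbitrary available nonzero types. By~(a), both~$0$ and some nonzero
  type are available for~$e$, and one of these two choices makes the number of
  edges of type~$0$ at~$v$ even.

  Now suppose that $\varphi(v)\ne\emptyset$, and fix $a\in\varphi(v)$.
  Using~(c), reserve a back edge~$e_a$ from~$v$ to label~$\emptyset$ and, for
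  each $j\in\varphi(v)\setminus\{a\}$, a back edge~$e_j$ from~$v$ to label
  $[3]\setminus\{a,j\}$. Here~(c) applies because the latter label has one
  element, while $\varphi(v)$ contains both~$a$ and~$j$. The reserved edges go
  to distinct labels, so they are distinct. Give the other back edges of~$v$
  arbitrary available nonzero types. For each $j\in\varphi(v)\setminus\{a\}$,
  both~$j$ and~$a$ are available for~$e_j$; choose between them so that the
  number of edges of type~$j$ at~$v$ is even. No other reserved edge will
  receive type~$j$. Lastly, both~$a$ and~$0$ are available for~$e_a$; choose
  between them so that the number of edges of type~$a$ at~$v$ is even.

  In both cases~($*$) holds at~$v$. The vertex~$r$ has no back edges and lies
  in~$U_0$ only. If an odd number of edges at~$r$ have type~$0$, let~$Z$
  consist of one of them, and note that its other end is outside~$U_0$.
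  Otherwise let $Z:=\emptyset$. For each~$j$, the edges of type~$j$ in $R-Z$
  form a bipartite graph between~$U_j$ and its complement in which all vertices
  of~$U_j$ have even degree. For $j=0$ this graph is a forest, because the last
  vertex of a cycle would have two back edges of type~$0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The components of~$G$ are decomposable and can share colours, so let~$G$ be
  connected.

  Suppose first that~$G$ contains a two-edge path~$P$ such that $G-E(P)$ is
  connected. Give $G-E(P)$ a connected order starting at the middle vertex~$r$
  of~$P$. Lemmas~\ref{lem:absorb} and~\ref{lem:sweep} decompose $G-E(P)$ into
  two locally irregular graphs, a semi-even forest, three semi-even bipartite
  graphs, and a set~$Z$ of at most one edge at~$r$. The edges of $E(P)\cup Z$
  form a star with two or three edges, which is locally irregular. By
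  Proposition~\ref{prop:semi},
  \[
    \lir(G)\le2+2+3\cdot4+1=17 \,.
  \]

  Suppose now that there is no such path. Let~$L$ be a locally irregular
  subgraph such that all components of $G-E(L)$ have an even number of edges:
  take~$L$ edgeless if $|E(G)|$ is even, and use Lemma~\ref{lem:odd} otherwise.
  Let~$K$ be a component of $G-E(L)$, and give it a connected order. If some
  vertex had three back edges in~$K$, then deleting two of them would leave the
  order connected. So~$K$, and hence~$G$, would stay connected, contrary to our
  assumption. Therefore Lemma~\ref{lem:absorb}, applied to~$K$, gives $R=K$.
  By Lemma~\ref{lem:sweep}, $K-Z$ decomposes into a semi-even forest and three
  semi-even bipartite graphs, where $|Z|\le1$. These four graphs and~$K$ all
  have an even number of edges, so $Z=\emptyset$. Thus
  $\lir(K)\le2+3\cdot4=14$ by Proposition~\ref{prop:semi}. Using the same~$14$
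  colours on every component of $G-E(L)$ and one more on~$L$, we obtain
  $\lir(G)\le15$.
\end{proof}

\section*{Description of the use of artificial intelligence}

This proof was found and written by an AI model, with~\cite{LMSS} as its
starting point. It does not rely on any computation.

\end{document}
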